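\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}[section]
\begin{document}

\title{Removable paths in $k$-strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the arc-deletion conjecture of Chu, Park, and Ryu. For $k\ge1$ and $m\ge2$, every $k$-strong digraph of minimum semidegree at least $\max\{k+1,\,m-1,\,k+m-4\}$ has a directed path on $m$ vertices whose arcs can be deleted without destroying $k$-strong connectivity. This bound is sharp for all $k$ and $m$. Hence the conjectured bound $\max\{k+1,m-1\}$ is correct if and only if $k\le3$ or $m\le5$.
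\end{abstract}

\section{Introduction}
A classical theorem of Halin~\cite{halin} from 1969 says that every $k$-connected graph of minimum degree at least $k+1$ has an edge whose deletion leaves a $k$-connected graph. Chartrand, Kaugars, and Lick~\cite{ckl} showed that minimum degree $\lfloor3k/2\rfloor$ allows the deletion of a vertex. Both results have been extended to larger subgraphs. Mader~\cite{mader10} proved that minimum degree $\lfloor3k/2\rfloor+m-1$ allows the deletion of the vertices of a path of order $m$. Hasunuma~\cite{hasunuma} conjectured that minimum degree $k+m-1$ allows the deletion of the edges of a copy of any given tree of order $m$. Clay and Jord\'an~\cite{clay} proved this conjecture and proposed a version for forests, which Liu and Ning~\cite{liu-ning} recently confirmed.

Much less is known for digraphs. Write $\delta^0(D)$ for the \emph{minimum semidegree} of a digraph $D$, the least of all its in-degrees and out-degrees. Mader showed that a $k$-strong digraph remains $k$-strong after the deletion of a suitable arc if $\delta^0(D)\ge k+1$~\cite{mader85}, and of a suitable vertex if $\delta^0(D)\ge2k$~\cite{mader91}. He conjectured that $\delta^0(D)\ge2k+m-1$ allows the deletion of the vertices of a directed path of order $m$~\cite[Conjecture~2]{mader12}. Chu, Park, and Ryu~\cite{cpr} proved the case $k=1$.

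This article concerns the deletion of arcs. A subdigraph $P$ of a $k$-strong digraph $D$ is \emph{removable} if $D-E(P)$ is $k$-strong. Chu, Park, and Ryu made the following conjecture.

\begin{conjecture}[{Chu, Park, and Ryu~\cite[Conjecture~1.4]{cpr}}]\label{conj:cpr}
Let $k\ge1$ and $m\ge2$ be integers. Every $k$-strong digraph $D$ with $\delta^0(D)\ge\max\{k+1,m-1\}$ has a removable directed path of order $m$.
\end{conjecture}

The case $m=2$ follows from~\cite{mader85}. Chu, Park, and Ryu proved the case $k=1$, and showed that $\delta^0(D)\ge2k$ suffices when $m=3$. For $m\ge3$ they also showed that Mader's conjecture would give the bound $2k+m-3$. The following digraphs show that Conjecture~\ref{conj:cpr} fails whenever $k\ge4$ and $m\ge6$.

\begin{construction}\label{cons}
Let $k\ge4$ and $m\ge6$, and let $X$ and $Y$ be disjoint sets of $k-1$ vertices each. For every $(x,y)\in X\times Y$, take $k+m$ new disjoint complete digraphs of order $m-3$, called the \emph{cells of type $(x,y)$}. Add all arcs from $X$ to the cells and all arcs from the cells to $Y$. Finally, in each cell of type $(x,y)$ choose one vertex $c$, and add the two \emph{return arcs} $cx$ and $yc$.
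\end{construction}

We show that there is no worse obstruction, and so determine the threshold for all $k$ and $m$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $m\ge2$ be integers, and let $\delta=\max\{k+1,\ m-1,\ k+m-4\}$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item Every $k$-strong digraph $D$ with $\delta^0(D)\ge\delta$ has a removable directed path of order $m$.
\item Some $k$-strong digraph $D$ with $\delta^0(D)=\delta-1$ has no removable directed path of order $m$.
\end{enumerate}
In particular, Conjecture~\ref{conj:cpr} holds if and only if $k\le3$ or $m\le5$.
\end{theorem}

The plan of the proof comes from Liu and Ning~\cite{liu-ning}. They set aside the edges that are essential for connectivity, use Mader's cycle theorem~\cite{mader72} to see that these edges are sparse, and count degrees to find the required tree among the other edges. For edge-connectivity they work inside a leaf of a contracted Gomory--Hu tree. We also count non-essential arcs, and the smallest side of a tight cut plays the role of the leaf.

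Two steps need new arguments. First, Liu and Ning embed their trees by the Erd\H{o}s--S\'os theorem, whereas a dense digraph need not contain a directed path of order three. We use an extension lemma instead (Lemma~\ref{lem:extend}). It shows that a removable path can be grown greedily along non-essential arcs, even though each deletion may create new essential arcs. Second, a smallest side may behave like a cell of Construction~\ref{cons}, and then the path stops one vertex short. We deal with this by counting the essential arcs that such sides require.

Digraphs are finite and have no loops or parallel arcs, but cycles of length two are allowed. Paths and cycles are directed. Our terminology is that of~\cite{bjg}, except that $E(D)$ denotes the arc set. A digraph is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. For a vertex set $X$, let $N^+_D(X)$ be the set of vertices outside $X$ with an in-neighbour in $X$. Let $e_D(X,Y)$ be the number of arcs from $X$ to $Y$. The \emph{dual} of a statement is obtained by reversing all arcs.

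In Section~\ref{sec:sharp}, we prove Theorem~\ref{thm:main}(b). Section~\ref{sec:essential} contains three lemmas on essential arcs, and in Section~\ref{sec:bound} we prove Theorem~\ref{thm:main}(a). The only external result used in the proofs is Menger's theorem.

\section{The proofs}
\subsection{Sharpness of the semidegree condition}\label{sec:sharp}

\begin{proposition}\label{prop}
The digraph $D$ of Construction~\ref{cons} is $k$-strong, satisfies $\delta^0(D)=k+m-5$, and has no removable path of order $m$.
\end{proposition}

\begin{proof}
A cell vertex that is not incident with a return arc has in-degree and out-degree $(m-4)+(k-1)=k+m-5$. All other vertices have larger degrees.

Let $Z$ be a set of at most $k-1$ vertices. Suppose that $Z=X$. Every cell sends arcs to all of $Y$ and receives an arc from $Y$, so $D-Z$ is strongly connected. The case $Z=Y$ is dual. In the remaining case both $X\setminus Z$ and $Y\setminus Z$ are nonempty. For $x\in X\setminus Z$ and $y\in Y\setminus Z$, some cell of type $(x,y)$ avoids $Z$, and it provides paths $xcy$ and $ycx$. Hence $(X\cup Y)\setminus Z$ lies in one strong component of $D-Z$. Every other vertex of $D-Z$ has an in-neighbour and an out-neighbour in this set. Thus $D$ is $k$-strong.

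If a return arc $cx$ is deleted, then the cell of $c$ has only the $k-1$ out-neighbours in $Y$, and $Y$ separates it from $x$. So $D-cx$ is not $k$-strong, and dually neither is $D-yc$. A removable path therefore uses no return arc. Such a path contains at most one vertex of $X$, vertices from at most one cell, and at most one vertex of $Y$. Its order is at most $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The first two examples are from~\cite{cpr}. If $\delta=k+1$, take the complete digraph of order $k+1$, which has no removable arc. If $\delta=m-1$, take the complete digraph of order $m-1$, which is $k$-strong because $m-1\ge k+1$. Otherwise $\delta=k+m-4>\max\{k+1,m-1\}$. Then $k\ge4$ and $m\ge6$, and Proposition~\ref{prop} applies.
\end{proof}

\subsection{Essential arcs}\label{sec:essential}
Let $H$ be a $k$-strong digraph with vertex set $V$. An arc $f$ is \emph{essential} in $H$ if $H-f$ is not $k$-strong. A \emph{split} is a partition $(A,S,B)$ of $V$ in which $A$ and $B$ are nonempty. An arc \emph{crosses} the split if it goes from $A$ to $B$. By Menger's theorem, there are $k$ internally disjoint paths from any vertex to any other. Hence every split satisfies
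\begin{equation}\label{eq:menger}
|S|+e_H(A,B)\ge k.
\end{equation}
An \emph{$f$-split} is a split with $|S|=k-1$ that is crossed by $f$ and by no other arc. By~\eqref{eq:menger}, an arc $f$ is essential if and only if an $f$-split exists. If $(A,S,B)$ is an $f$-split, we call $A$ an \emph{out-side} and $B$ an \emph{in-side} of $f$.

Let $(A,S,B)$ be an $e$-split, where $e=xy$. At least $k$ vertices lie outside $A$, so
\begin{equation}\label{eq:nbr}
|N_H^+(X)|\ge k\qquad\text{for every nonempty }X\subseteq A.
\end{equation}
In particular, $N_H^+(A)=S\cup\{y\}$. An arc $vz$ with $v\in A$ and $z\notin A$ is an \emph{exit} of $A$ if it is the only arc from $A$ to $z$. The exits of $A$ are precisely the arcs that have $A$ as an out-side, and there are at most $k$ of them. A vertex $v\in A$ of out-degree greater than $k$ is the tail of at most one exit. Indeed, $A\ne\{v\}$, and two exits at $v$ would give $|N_H^+(A\setminus\{v\})|\le k-1$, contrary to~\eqref{eq:nbr}. Dually, an arc $vz$ with $v\notin B$ and $z\in B$ is an \emph{entry} of $B$ if it is the only arc from $v$ to $B$.

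Given two splits $(A,S,B)$ and $(A',S',B')$, define their \emph{meet} and their \emph{join} to be the partitions
\[
(A\cap A',\ S_\cap,\ B\cup B')\qquad\text{and}\qquad(A\cup A',\ S_\cup,\ B\cap B')
\]
of $V$. Checking the nine intersections gives
\begin{equation}\label{eq:mod}
S_\cup=(S\cap B')\cup(S'\setminus A)\qquad\text{and}\qquad|S_\cap|+|S_\cup|=|S|+|S'|.
\end{equation}
The meet is a split if $A\cap A'\ne\varnothing$, and the join is a split if $B\cap B'\ne\varnothing$. An arc that crosses either of them crosses one of the two given splits.

The first two lemmas are uncrossing arguments of the kind used by Halin~\cite{halin} and Mader~\cite{mader72,mader85} for minimally connected graphs and digraphs. We prove them in the form we need.

\begin{lemma}\label{lem:disjoint}
Let $v$ have out-degree greater than $k$ in $H$, and let $f$ and $f'$ be distinct essential arcs with tail $v$. Then every in-side of $f$ is disjoint from every in-side of $f'$.
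\end{lemma}

\begin{proof}
Take an $f$-split $(A,S,B)$ and an $f'$-split $(A',S',B')$, and suppose that $B\cap B'\ne\varnothing$. Since $v\in A\cap A'$, the head of $f$ is not in $B'$ and the head of $f'$ is not in $B$. So no arc crosses the join. By~\eqref{eq:menger} and~\eqref{eq:mod}, $|S_\cup|\ge k$ and $|S_\cap|\le k-2$.

Only $f$ and $f'$ cross the meet. If $A\cap A'=\{v\}$, then $v$ has out-degree at most $k$, a contradiction. Otherwise, moving $v$ into $S_\cap$ gives a split that violates~\eqref{eq:menger}.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $(A,S,B)$ be an $e$-split and $(A',S',B')$ an $f$-split of $H$, where $f\ne e$ and the tail of $f$ lies in $A$. Then at least one of the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $B'\subseteq A\cup S$ and $|B'|<|A|$.
\item $A\cap A'$ is an out-side of $f$.
\end{enumerate}
\end{lemma}

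\begin{proof}
Write $e=xy$ and $f=vz$. Then $v\in A\cap A'$ and $z\notin B$. The meet is crossed by $f$, possibly by $e$, and by no other arc. Hence $|S_\cap|\ge k-2$. If equality holds, then $e$ crosses the meet too. Since $y\ne z$, moving $y$ into $S_\cap$ gives an $f$-split, and (ii) holds. So we may assume that $|S_\cap|\ge k-1$, and therefore $|S_\cup|\le k-1$.

\smallskip\noindent\textbf{Case 1.} $B\cap B'=\varnothing$.

Then $B'\subseteq A\cup S$. From $|S_\cup|\le|S'|$ and~\eqref{eq:mod} we get $|S\cap B'|\le|S'\cap A|$. Since $v\in A\cap A'$,
\[
|B'|=|A\cap B'|+|S\cap B'|\le|A\cap B'|+|A\cap S'|<|A|,
\]
and (i) holds.

\smallskip\noindent\textbf{Case 2.} $B\cap B'\ne\varnothing$.

The join is a split, and $f$ does not cross it because $z\notin B$. By~\eqref{eq:menger}, the arc $e$ crosses the join and $|S_\cup|=k-1$. Thus $|S_\cap|=k-1$ and $y\in B'$. As $e\ne f$, it follows that $x\notin A'$. Hence the meet is an $f$-split, and (ii) holds.
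\end{proof}

Deleting the arcs of a path may make further arcs essential. The next lemma charges each newly essential arc at the end of the path to a vertex of the path.

\begin{lemma}\label{lem:extend}
Let $D$ be a $k$-strong digraph with $\delta^0(D)>k$, and let $P=p_1\ldots p_t$ be a removable path, where $t\ge1$. Let $Z$ be a set of out-neighbours of $p_t$ such that no arc from $p_t$ to $Z$ is essential in $D$. Call $z\in Z$ \emph{good} if $p_1\ldots p_tz$ is a removable path. Then the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item At least $|Z|-(t-1)$ vertices of $Z$ are good.
\item If $t\ge2$, then at least $|Z|-(t-2)$ vertices of $Z$ are good, unless $p_1\in Z$ and the cycle $p_1\ldots p_tp_1$ is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=D-E(P)$ and $v=p_t$. Then $H$ is $k$-strong and contains every arc of $D$ with tail $v$. Let $Z_1$ be the set of $z\in Z$ for which $vz$ is essential in $H$, and let $Z_2=(Z\setminus Z_1)\cap V(P)$. Every vertex of $Z\setminus(Z_1\cup Z_2)$ is good.

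For $z\in Z_1$, choose a $vz$-split of $H$, and let $B_z$ be its in-side. This is not a $vz$-split of $D$, so some arc of $P$ crosses it. Let $\phi(z)\in B_z$ be the head of such an arc. Since $v\notin B_z$, we have $\phi(z)\in\{p_2,\ldots,p_{t-1}\}$. For $z\in Z_2$, put $\phi(z)=z$.

The sets $B_z$ are pairwise disjoint by Lemma~\ref{lem:disjoint}. Also, $z$ is the only out-neighbour of $v$ in $B_z$, so $B_z\cap Z_2=\varnothing$. Hence $\phi$ is an injection from $Z_1\cup Z_2$ into $\{p_1,\ldots,p_{t-1}\}$, which proves (i). If $\phi$ takes the value $p_1$, then $p_1\in Z_2$. In that case $H-vp_1$ is $k$-strong, that is, the cycle is removable. This proves (ii).
\end{proof}

\subsection{The semidegree bound}\label{sec:bound}
Throughout this subsection, $\delta$ is as in Theorem~\ref{thm:main}, and $D$ is a $k$-strong digraph with $\delta^0(D)\ge\delta$ that has no removable path of order $m$. We aim for a contradiction. Put $d=\delta-k$, so that
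\[
d\ge1,\qquad m\le\delta+1,\qquad m\le d+4.
\]
Essential arcs, splits and sides all refer to $D$. We first describe the out-sides that contain the tails of few essential arcs.

\begin{lemma}\label{lem:side}
Let $(A,S,B)$ be an $e$-split, where $e=xy$. For $v\in A$, let $s(v)$ be the number of vertices of $S$ that are not out-neighbours of $v$. Suppose that
\begin{equation}\label{eq:star}
\text{every essential arc $vz$ with $v\in A$ is an exit of $A$, or satisfies $z\in S$ and $s(v)\ge2$.}
\end{equation}
Then the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $k\ge3$ and $|A|\ge3$.
\item $e$ is the only essential arc with tail in $A$.
\item Every arc entering $A$ is essential, and every vertex of $A$ is the head of at least $k-1$ such arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:star}, no arc of $D[A]$ is essential. Let $d^+_A(v)$ be the out-degree of $v$ in $D[A]$. Since $e$ is the only arc from $A$ to $B$,
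\begin{equation}\label{eq:inner}
d_A^+(v)\ge d+1+s(v)\quad\text{for }v\in A\setminus\{x\},\qquad d_A^+(x)\ge d+s(x).
\end{equation}

Let $\nu(v)$ be the number of non-essential arcs with tail $v\in A$, and call $v$ \emph{weak} if $\nu(v)\le m-2$. If $s(v)\ge2$, then~\eqref{eq:inner} gives $\nu(v)\ge d+3\ge m-1$ when $v\ne x$, and $\nu(v)\ge m-2$ when $v=x$. If $s(v)\le1$, then every essential arc with tail $v$ is an exit. In this case $\nu(v)\ge\delta\ge m-1$ when $v$ is not the tail of an exit, and $\nu(v)\ge\delta-1\ge m-2$ when it is. It follows that
\begin{itemize}
\item every weak vertex $v$ is the tail of an exit and has $\nu(v)=m-2$;
\item if some vertex other than $x$ is weak, then $\delta=m-1$.
\end{itemize}

\begin{claim}\label{cl:rotate}
If a removable path $P$ of order $m-1$ ends in $A$, then all its vertices in $A$ are weak.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:rotate}.}
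Let $v$ be the last vertex of $P$. Apply Lemma~\ref{lem:extend} with $t=m-1$, taking for $Z$ the heads of all non-essential arcs with tail $v$. No vertex of $Z$ is good, so $v$ is weak by part (i), and $|Z|=t-1$. Since $|Z|\ge d_A^+(v)\ge1$, we have $t\ge2$. By part (ii), $P$ closes to a removable cycle. Every vertex of this cycle is the last vertex of a removable path of order $m-1$. So the same argument shows that each of its vertices in $A$ is weak. \hfill$\blacksquare$

\begin{claim}\label{cl:short}
No removable path of order $m-1$ lies in $D[A]$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:short}.}
All vertices of such a path would be weak. There are at least two of them, by the proof of Claim~\ref{cl:rotate}, so one differs from $x$. Hence $m-1=\delta>k$. This gives more than $k$ tails of exits, whereas $A$ has at most $k$ exits. \hfill$\blacksquare$

\begin{claim}\label{cl:grow}
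Let $P_0$ be a single vertex of $A$, or a non-essential arc entering $A$. Then $P_0$ can be continued inside $A$ to a removable path that has $d+2$ vertices in $A$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:grow}.}
Suppose that the current path has $i$ vertices in $A$ and ends at $v$, where $1\le i\le d+1$. Let $Z$ be the set of out-neighbours of $v$ in $A$. At least $|Z|-(i-1)$ vertices of $Z$ are good. This follows from Lemma~\ref{lem:extend}(i) if the path lies in $A$, and from Lemma~\ref{lem:extend}(ii) if its first vertex is outside $A$.

By~\eqref{eq:inner}, there are at least $d+2-i$ good vertices if $v\ne x$, and at least $d+1-i$ if $v=x$. So we can continue unless $i=d+1$ and $v=x$. This situation can be avoided at the step $i=d$: either the path then ends at $x$ already, or there are two good vertices and we choose one different from $x$. \hfill$\blacksquare$

\medskip
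Claims~\ref{cl:short} and~\ref{cl:grow} give $d+2<m-1$, and hence $m=d+4$. Since $m\le\delta+1=k+d+1$, we get $k\ge3$. Also $|A|\ge d+2\ge3$. This proves (i).

Let $u\in A$. By Claim~\ref{cl:grow}, some removable path of order $d+2=m-2$ in $D[A]$ starts at $u$. By Claim~\ref{cl:short}, it cannot be extended backwards inside $A$. The dual of Lemma~\ref{lem:extend}(i) therefore shows that
\begin{equation}\label{eq:indeg}
\text{every vertex of $A$ has at most $d+1$ in-neighbours in $A$.}
\end{equation}
Counting the arcs of $D[A]$ by~\eqref{eq:inner} and~\eqref{eq:indeg}, we obtain
\[
(d+1)|A|-1+\sum_{v\in A}s(v)\le|E(D[A])|\le(d+1)|A|.
\]
Thus $\sum_{v\in A}s(v)\le1$. In particular, no vertex has $s(v)\ge2$. Moreover, each vertex of $S$ receives at least $|A|-1\ge2$ arcs from $A$, so $e$ is the only exit. Now (ii) follows from~\eqref{eq:star}.

Suppose that a non-essential arc enters $A$. By Claim~\ref{cl:grow}, it is the first arc of a removable path of order $d+3=m-1$ whose last $d+2$ vertices lie in $A$. By Claim~\ref{cl:rotate}, these vertices are all weak. But $x$ is the only tail of an exit, a contradiction. Finally, by~\eqref{eq:indeg}, each vertex of $A$ has at least $\delta-(d+1)=k-1$ in-neighbours outside $A$. This proves (iii).
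\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
An \emph{out-bulb} is an out-side of an arc $e$ that contains the tail of no essential arc other than $e$. Dually, an \emph{in-bulb} is an in-side of an arc $e$ that contains the head of no essential arc other than $e$. Lemma~\ref{lem:side} applies to every out-bulb, and its dual applies to every in-bulb. So if a bulb exists, then $k\ge3$, and every bulb has at least three vertices. A vertex of an out-bulb is the head of at least $k-1\ge2$ essential arcs, while a vertex of an in-bulb is the head of at most one. Hence no vertex lies in bulbs of both kinds.

Call an out-side \emph{uncovered} if one of its vertices lies in no out-bulb. Call an in-side \emph{uncovered} if one of its vertices lies in no in-bulb.

We first check that an uncovered side exists. If no arc were essential, then Lemma~\ref{lem:extend}(i) would extend every removable path of order at most $\delta$. Since $m\le\delta+1$, this is impossible. So $D$ has an out-side. If this out-side is not uncovered, then there is an out-bulb, and some essential arc has its head in this bulb. That head lies in no in-bulb, so every in-side of the arc is uncovered.

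Among all uncovered sides of both kinds, choose one with the fewest vertices. After reversing all arcs if necessary, we may assume that it is the out-side $A$ of an $e$-split $(A,S,B)$, where $e=xy$. Let $A^\circ\ne\varnothing$ be the set of vertices of $A$ that lie in no out-bulb.

\begin{claim}\label{cl:type}
Every essential arc with tail in $A^\circ$ is an exit of $A$, or is the entry of an in-bulb contained in $A\cup S$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:type}.}
Let $f=vz$ be essential, with $v\in A^\circ$, and suppose that $f$ is not an exit of $A$. Then $f\ne e$. Apply Lemma~\ref{lem:cross} to an arbitrary $f$-split $(A',S',B')$. If $A\cap A'$ were an out-side of $f$, it would be uncovered, since it contains $v$. By the choice of $A$ it would equal $A$, and $f$ would be an exit of $A$. Hence every in-side $B'$ of $f$ satisfies $B'\subseteq A\cup S$ and $|B'|<|A|$.

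By the choice of $A$, such a set $B'$ is not uncovered. So $z$ lies in an in-bulb $C$. Since $f$ is an essential arc with head in $C$, the set $C$ is itself an in-side of $f$. Therefore $C\subseteq A\cup S$. \hfill$\blacksquare$

\begin{claim}\label{cl:count}
Every in-bulb contained in $A\cup S$ is contained in $S$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:count}.}
Suppose that an in-bulb $C\subseteq A\cup S$ meets $A$. Then $k\ge3$. Let $W\ne\varnothing$ be the set of vertices of $A$ that lie in in-bulbs, and note that $W\subseteq A^\circ$. Let $F$ be the set of essential arcs with tail in $W$. The dual of Lemma~\ref{lem:side}(iii) gives $|F|\ge(k-1)|W|$.

By Claim~\ref{cl:type}, each arc of $F$ is an exit of $A$ or the entry of an in-bulb. In either case no other arc of $F$ has the same head. Moreover, all these heads lie in the set $W\cup N_D^+(A)$, which has $|W|+k$ vertices. This set contains $C$. Since $|C|\ge3$ and only one vertex of $C$ is the head of an essential arc,
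\[
(k-1)|W|\le|F|\le|W|+k-2.
\]
As $k\ge3$, it follows that $|W|=1$, and so $W\subseteq C$. The entry of $C$ has its tail outside $C$, so it is not in $F$. Thus no arc of $F$ has its head in $C$, and
\[
k-1\le|F|\le(1+k)-|C|\le k-2,
\]
a contradiction. \hfill$\blacksquare$

\medskip
Let $vz$ be an essential arc with $v\in A^\circ$ that is not an exit of $A$. By Claims~\ref{cl:type} and~\ref{cl:count}, it is the entry of an in-bulb $C\subseteq S$. Thus $z\in S$, and $v$ has no out-neighbour among the at least two vertices of $C\setminus\{z\}$. So~\eqref{eq:star} holds for all $v\in A^\circ$.

In particular, no essential arc goes from $A^\circ$ to $A$. An arc from $A^\circ$ to $A\setminus A^\circ$ would enter an out-bulb, and would be essential by Lemma~\ref{lem:side}(iii). So there is no such arc, and $N_D^+(A^\circ)\subseteq S\cup\{y\}$. Equality holds by~\eqref{eq:nbr}. Hence $x\in A^\circ$, and $A^\circ$ is an uncovered out-side of $e$. By the choice of $A$, we have $A^\circ=A$.

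Thus $A$ satisfies~\eqref{eq:star}, and Lemma~\ref{lem:side}(ii) shows that $A$ is an out-bulb. This contradicts the fact that $A$ is uncovered, and completes the proof.
\end{proof}

\section*{Declaration on the Use of AI}
The proofs in this article were found and written by an AI system. They have not been refereed or formally verified.

\end{document}
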